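\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Isentropic flow in nozzles of large variation]
{Uniformly bounded entropy solutions to the compressible Euler equations
in nozzles of arbitrarily large variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cauchy problem for isentropic gas in a nozzle with cross
section $A(x)$, for every $\gamma>1$ and arbitrary bounded data. For a
nozzle that is not monotone, Tsuge and Cao--Huang--Yuan constructed entropy
solutions that are bounded uniformly in time, provided that the total
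variation of $\log A$ is below a threshold. We show that no threshold is
needed when $|A'/A|$ has an integrable majorant that decreases in $|x|$.
A global entropy solution exists, and the Riemann invariants of every
bounded entropy solution remain below a fixed multiple of their initial
bound for all time. We also obtain global existence, with a polynomial
bound in time, for nozzles of infinite total variation such as periodic
ones. The proof uses invariant regions that move with the gas, a local
energy estimate, and a strict gap between the mass flux that one end of the
nozzle can supply and the flux needed to sweep characteristics out of the
other end.
\end{abstract}

\maketitle

\section{Introduction}
Isentropic gas in a nozzle is described by the system
\begin{equation}\label{eq:nozzle}
\left\{\begin{array}{l}
\rho_t+m_x=a(x)m,\\[1ex]
\displaystyle m_t+\left(\frac{m^2}{\rho}+p(\rho)\right)_x
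=a(x)\frac{m^2}{\rho},\qquad x\in\R .
\end{array}\right.
\end{equation}
Here $\rho\ge0$ is the density, $v$ the velocity, $m=\rho v$ the momentum,
and $p(\rho)=\rho^\gamma/\gamma$ the pressure, with $\gamma>1$. At the
vacuum we put $v=0$. The cross section $A(x)>0$ enters through $a=-A'/A$,
which is always assumed to be locally bounded. With $u={}^t(\rho,m)$,
$f(u)={}^t(m,\rho v^2+p)$ and $g(x,u)=a(x)v\,u$, the Cauchy problem reads
\begin{equation}\label{eq:IP}
u_t+f(u)_x=g(x,u),\qquad u|_{t=0}=u_0 .
\end{equation}

In applications the cross section often varies by a large factor. A rocket
nozzle has a large expansion ratio, and a wind tunnel has several throats
and chambers. Waves are amplified where such a duct narrows and are
reflected between its throats. The basic question is whether this
amplification can accumulate without limit.

We recall what is known. For $a=0$, bounded entropy solutions were obtained
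by compensated compactness by DiPerna \cite{D}, Ding, Chen and Luo
\cite{DCL,C}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame
and Souganidis \cite{LPS}. For nozzles, Liu \cite{Liu} treated data of
small variation away from the sonic state. Large data were treated under
monotonicity assumptions on $A$ by Tsuge \cite{T1} and Lu \cite{Lu}.

For a general nozzle and $1<\gamma\le5/3$, Tsuge \cite{T2} proved that
arbitrary bounded data have an entropy solution that is bounded uniformly
in time. His hypothesis requires $\int_0^\infty|a|\,dx$ and
$\int_{-\infty}^0|a|\,dx$ to be below an explicit constant depending on
$\gamma$. Cao, Huang and Yuan \cite{CHY} obtained such a solution for
$1<\gamma<3$ when $|a|$ has a majorant of $L^1$ norm at most
$(3-\gamma)/(\gamma+1)$. Lu, Chen, Jiang, Klingenberg and You \cite{LCJKY}
extended their work to all $\gamma>1$. LeFloch and Westdickenberg \cite{LW}
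and Chen and Schrecker \cite{CS} allow large variations of $A$, but work
with solutions of finite energy and do not obtain a pointwise bound.
Finally, Qu, Wang and Xin \cite{QWX} have announced an existence theorem
for large data and $a\in L^1(\R)$. Its precise statement was not available
to us, and we claim no priority for existence alone in the integrable case.

We have three aims.
\begin{itemize}
\item[(M1)] To obtain a bound independent of time, with no restriction on
the size of $\|a\|_{L^1}$, on the size of the data, or on $\gamma>1$.
\item[(M2)] To prove this bound for every entropy solution, and not only
for limits of one scheme. This matters because uniqueness is not known.
\item[(M3)] To prove global existence for nozzles with $a\notin L^1(\R)$,
such as periodic ones.
\end{itemize}

\begin{definition}
Let $\theta=(\gamma-1)/2$, and let $c=\rho^\theta$ be the sound speed. The
Riemann invariants and the characteristic speeds are
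\[
w=v+\frac c\theta,\quad z=v-\frac c\theta,\qquad
\lambda_1=v-c,\quad\lambda_2=v+c .
\]
\end{definition}
Since $\max\{w,-z\}=|v|+c/\theta$, an upper bound for $w$ and a lower bound
for $z$ control $\rho$ and $|v|$.

Let $\nu$ be the probability measure on $(-1,1)$ proportional to
$(1-s^2)^{(1-\theta)/(2\theta)}ds$, and write $\xi=v+cs/\theta$. The weak
entropy pair generated by $\psi\in C^2(\R)$ is
\begin{equation}\label{eq:pair}
\eta=\rho\int\psi(\xi)\,d\nu(s),\qquad
q=\rho\int(v+cs)\psi(\xi)\,d\nu(s).
\end{equation}
The entropy $\eta$ is convex in $u$ if and only if $\psi$ is convex; see
\cite{LPT} or \eqref{eq:hessian} below.

\begin{definition}
Let $0<T\le\infty$. A measurable function $u$ is an \emph{entropy weak
solution} of \eqref{eq:IP} on $[0,T)$ if $\rho\ge0$ and $v$ are bounded on
$\R\times(0,T')$ for each finite $T'\le T$, and
\begin{equation}\label{eq:entropy}
\iint\bigl(\eta\phi_t+q\phi_x+\nabla\eta\,g\,\phi\bigr)dxdt
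+\int\eta(u_0)\phi(x,0)\,dx\ge0
\end{equation}
for all convex $\psi\in C^2(\R)$ and all nonnegative
$\phi\in C^1_0(\R\times[0,T))$. It is \emph{global} if $T=\infty$.
\end{definition}
The choices $\psi=\pm1,\pm\xi$ give the weak form of \eqref{eq:IP}.

The data are only required to be bounded: for some $M_0>0$,
\begin{equation}\label{eq:data}
\rho_0\ge0,\qquad -M_0\le z(u_0),\qquad w(u_0)\le M_0 .
\end{equation}
On the nozzle we assume that there is a continuous nonincreasing function
$b$ on $[0,\infty)$ such that
\begin{equation}\label{eq:H}
|a(x)|\le b(|x|),\qquad\int_0^\infty b(x)\,dx<\infty .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and assume \eqref{eq:H}. For all data \eqref{eq:data}, the
problem \eqref{eq:IP} has a global entropy weak solution. Moreover, there
is a constant $C$, depending only on $\gamma$ and $b$, such that every
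entropy weak solution, on any time interval $[0,T)$, satisfies
\begin{equation}\label{eq:main}
-CM_0\le z(u(x,t)),\qquad w(u(x,t))\le CM_0\qquad\text{for a.e. }(x,t).
\end{equation}
\end{theorem}

Without any decay of $a$ we have a second result.

\begin{theorem}\label{thm:general}
Let $\gamma>1$, $a\in L^1(\R)+L^\infty(\R)$ and
$0<\inf A\le\sup A<\infty$. For all data \eqref{eq:data}, the problem
\eqref{eq:IP} has a global entropy weak solution. Every entropy weak
solution satisfies the following a.e., with $C$ depending only on $\gamma$
and $A$.
\begin{enumerate}
\item[(i)] $\max\{w,-z\}\le CM_0(1+M_0t)^{(\gamma+1)/(\gamma-1)}$.
\item[(ii)] If $a\in L^1(\R)$ and the energy
$E_0=\int A\bigl(\frac12\rho_0v_0^2
+\frac{\rho_0^\gamma}{\gamma(\gamma-1)}\bigr)dx$ is finite, then
$\max\{w,-z\}\le C(1+M_0+E_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:H} holds for every bounded $a$ with compact support.
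More generally, it holds if $|a(x)|\le B(2+|x|)^{-1}\log^{-2}(2+|x|)$ with
any constant $B$. Thus the area ratios and the number of throats are
arbitrary. The data may contain vacuum and sonic states and may have
infinite mass.

Theorem \ref{thm:general} applies to every $a\in L^1(\R)$, hence to all
nozzles of \cite{T2,CHY}, and to every positive periodic Lipschitz $A$. If
$a$ is integrable but violates \eqref{eq:H} and the energy is infinite, we
do not obtain a bound independent of time. In that case \cite{T2,CHY} give
one under their smallness conditions.
\end{remark}

\subsection{Outline of the proof}
This subsection is formal and is not used later. A smooth solution
satisfies
\[
Dw=acv,\qquad D=\partial_t+\lambda_2\partial_x .
\]
So $w\le W$ is preserved if $DW\ge|a|c|v|$ wherever $w$ reaches $W$. In
\cite{T2}, $W$ is a function of $x$. Then $DW=\lambda_2W'$ vanishes at the
sonic state, and the smallness of $a$ serves to keep that state off the
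edge $w=W$ of the invariant region.

The mass coordinate $h$, defined by $h_x=A\rho$ and $h_t=-Am$, satisfies
$Dh=A\rho c$. This is positive at a sonic state with $\rho>0$. We
therefore take $W$ to be an increasing function of a coordinate that
combines length, mass and energy. Invariant regions containing integrals of
mass and energy were introduced by Tsuge \cite{T3,T4}, for the equations
without geometric terms. To use them on the whole line, where mass and
energy are infinite, we need to bound the mass near the origin uniformly in
time. This is the main difficulty, and we resolve it by two observations.

First, suppose that the incoming invariants are bounded near $x=\pm R$.
Then a multiplier of Morawetz type bounds the energy in $(-R,R)$ by $CR$
for all time (Lemma \ref{lem:energy}).

Second, the incoming invariants have to be bounded, although a supersonic
outflow can carry large values of $w$ to the left, from where they may
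return. Put $k=A^{-\theta/(1+\theta)}$. Gas with $z\ge-k$ carries a
leftward mass flux of at most a constant $m_*$. On the other hand, to keep
a $2$-characteristic with $w\ge k$ from advancing requires a flux strictly
larger than $m_*$ (Lemma \ref{lem:gap}). Such an outflow must therefore
draw on the gas stored in the middle of the nozzle, and this limits how far
it reaches. The two observations close a continuity argument
(Proposition \ref{prop:mass}).

Section 2 proves a comparison principle that justifies these computations
for entropy weak solutions. Section 3 constructs solutions locally in time.
Section 4 contains the main estimate and the proof of
Theorem \ref{thm:main}. Theorem \ref{thm:general} is proved in Appendix A.

\section{Preliminary}
For the pair \eqref{eq:pair}, differentiation in $\rho$ at fixed $v$ gives
\begin{equation}\label{eq:source}
\nabla\eta\,g=av\Bigl(\eta+\rho\int cs\,\psi'(\xi)\,d\nu\Bigr).
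\end{equation}
The function $\psi=\xi^2/2$ generates the mechanical energy and its flux,
\[
\eta_*=\frac{\rho v^2}2+\frac{\rho^\gamma}{\gamma(\gamma-1)},\qquad
q_*=v(\eta_*+p).
\]
Compactly supported Lipschitz test functions are allowed in
\eqref{eq:entropy}. Hence, with $\Pi=\rho v^2+p$,
\begin{equation}\label{eq:laws}
\begin{gathered}
(A\rho)_t+(Am)_x=0,\qquad (Am)_t+(A\Pi)_x=-aAp,\\
(A\eta_*)_t+(Aq_*)_x\le0 .
\end{gathered}
\end{equation}
These relations, and the differential inequalities in $t$ derived from
them, are understood in the sense of \eqref{eq:entropy}, with initial
values computed from $u_0$. Their integrated forms hold for a.e.\ $t$. As
in \cite{T3}, we shall use the identity
\begin{equation}\label{eq:positive}
\lambda_2\eta_*-q_*
=\rho c\left\{\frac12\Bigl(v-\frac c\gamma\Bigr)^2
+\frac{(\gamma+1)c^2}{2\gamma^2(\gamma-1)}\right\}
\ge d_\gamma\,\rho c\,(v^2+c^2),
\end{equation}
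where $d_\gamma>0$ depends only on $\gamma$.

\begin{remark}\label{rem:symmetry}
Two transformations preserve entropy weak solutions. The reflection
$(\rho,v,a)(x)\mapsto(\rho,-v,-a)(-x)$ exchanges $w$ and $-z$. The scaling
$(\rho,v)(x,t)\mapsto(\ell^{1/\theta}\rho,\ell v)(x,\ell t)$, $\ell>0$,
keeps $a$ and multiplies $w$ and $z$ by $\ell$.
\end{remark}

\begin{lemma}\label{lem:top}
Let $\sigma=\min\{1,\theta\}/4$. If $\max\{w,-z\}\le M$ and
$w\ge(1-\sigma)M$, then
\[
\lambda_2\ge\sigma M,\qquad
\lambda_2\eta_*-q_*\ge d'_\gamma M^2\rho c,
\]
where $d'_\gamma>0$ depends only on $\gamma$.
\end{lemma}
\begin{proof}
If $\theta\ge1$, then $\lambda_2\ge w$. If $\theta<1$, then
$v=(w+z)/2\ge-\sigma M/2$, and so
$\lambda_2=\theta w+(1-\theta)v\ge3\sigma M-\sigma M/2$. The second
inequality follows from \eqref{eq:positive} and
$w^2\le(1+\theta^{-2})(v^2+c^2)$.
\end{proof}

\subsection{Comparison principle}
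Let $u$ be an entropy weak solution on $[0,T)$, $T<\infty$, with data
\eqref{eq:data}. Because energy is dissipated, our upper bounds need not be
Lipschitz in time. We therefore work with the following class.

\begin{definition}
A \emph{barrier} is a function $W$ together with a function $\dot W$ such
that $W,W_x,\dot W\in L^\infty_{\rm loc}(\R\times[0,T])$ and $W_t\ge\dot W$
in $\mathcal D'(\R\times(0,T))$. We write $DW=\dot W+\lambda_2W_x$.
\end{definition}

Sums of barriers are barriers. If $F\in C^1(\R)$ is nondecreasing, then
mollification shows that $F(W)$ is a barrier with $DF(W)=F'(W)DW$. We fix a
nondecreasing $\Phi\in C^1(\R)$ with $\Phi=0$ on $(-\infty,-1]$ and
$\Phi=1$ on $[0,\infty)$.

For $a=0$ and constant $W$, the next lemma is the classical derivation of
invariant regions from entropies that vanish on them; see \cite{LPT}.

\begin{lemma}\label{lem:comparison}
Let $W$ be a barrier such that $W\ge M_0$ a.e.\ and
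\[
DW\ge|a|c|v|\quad\text{a.e. on }\{w>W\}.
\]
Then $w\le W$ a.e.\ in $\R\times(0,T)$.
\end{lemma}
\begin{proof}
Let $\psi(y)=(\max\{y,0\})^3$. For $l\in\R$, let $(\eta_l,q_l)$ be the pair
generated by $\psi(\cdot-l)$. For $l>0$ we have $\eta_l>0$ exactly when
$w>l$. Also $|q_l|\le(|v|+c)\eta_l$.

{\it Step 1.} We claim that, for nonnegative
$\phi\in C^1_0(\R\times[0,T))$,
\begin{equation}\label{eq:variable}
\iint(\eta_W\phi_t+q_W\phi_x+S\phi)\,dxdt\ge0,
\end{equation}
where
\[
S=av\,\eta_W+\rho\int\psi'(\xi-W)
\bigl\{avcs-\dot W-(v+cs)W_x\bigr\}d\nu .
\]
Suppose first that $W$ is smooth and $\dot W=W_t$. Let $\iota_n$ be a
mollifier on $\R$. Apply \eqref{eq:entropy} to $(\eta_l,q_l)$ with the test
function $\phi\,\iota_n(l-W)$, and integrate over $l$. Integrate by parts
in $l$ in the terms containing $\iota_n'$, and let $n\to\infty$. By
\eqref{eq:source} we obtain \eqref{eq:variable}. The initial term vanishes
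because $w(u_0)\le M_0\le W$.

In general, mollify $W$ with a nonnegative kernel that averages over later
times. The result $W^n$ is smooth on the support of $\phi$ for large $n$,
and $W^n\ge M_0$, $(W^n)_t\ge(\dot W)^n$. Since $\psi'\ge0$, the inequality
for $W^n$ stays true when $(W^n)_t$ is replaced by $(\dot W)^n$. Dominated
convergence gives \eqref{eq:variable}.

{\it Step 2.} We have $S=0$ on $\{w\le W\}$. On $\{w>W\}$, the expression
in braces equals
\[
(acv-DW)+c(1-s)(W_x-av)\le c(1-s)|W_x-av| .
\]
The function $s\mapsto\psi'(\xi-W)$ is nonnegative and nondecreasing. Thus
\[
\int_{-1}^0(1-s)\psi'(\xi-W)\,d\nu\le\psi'(v-W)
\le C\int_0^1(1-s^2)\psi'(\xi-W)\,d\nu .
\]
Using $1-s\le1-s^2$ on $(0,1)$ and then integrating by parts in $s$, we get
\begin{align*}
c\int(1-s)\psi'(\xi-W)\,d\nu
&\le Cc\int(1-s^2)\psi'(\xi-W)\,d\nu\\
&=C(1+\theta)\int s\,\psi(\xi-W)\,d\nu .
\end{align*}
Consequently, for each $R$ there is $C_R$ such that $S\le C_R\eta_W$ for
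$|x|\le R$.

{\it Step 3.} Let $\Lambda=\esssup(|v|+c)$ and $T'<T$. In
\eqref{eq:variable} take the Lipschitz function
$\phi=e^{-C_Rt}(T'-t)_+(R-\Lambda t-|x|)_+$. This gives
\[
\iint_{t<T'}\eta_W\,e^{-C_Rt}(R-\Lambda t-|x|)_+\,dxdt\le0 .
\]
Since $R$ and $T'$ are arbitrary, $\eta_W=0$ a.e.
\end{proof}

\subsection{Compactness}
We use two known results.

\begin{lemma}[Murat \cite{M}]\label{lem:murat}
Suppose that a sequence of distributions is bounded in
$W^{-1,\infty}_{\rm loc}$, and is the sum of a sequence precompact in
$H^{-1}_{\rm loc}$ and a locally bounded sequence of measures. Then it is
precompact in $H^{-1}_{\rm loc}$.
\end{lemma}

\begin{theorem}[\cite{D,DCL,C,LPT,LPS}]\label{thm:cc}
Let $\gamma>1$. Let $u^n$ satisfy $0\le\rho^n\le C$ and $|m^n|\le C\rho^n$
on $\R\times(0,T)$. Suppose that $\eta(u^n)_t+q(u^n)_x$ is precompact in
$H^{-1}_{\rm loc}$ for every pair \eqref{eq:pair} with $\psi\in C^2(\R)$.
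Then a subsequence of $(\rho^n,m^n)$ converges a.e.
\end{theorem}

On the set $\{0\le\rho\le C,\ |m|\le C\rho\}$, the functions $\eta$, $q$
and the coefficient of $a$ in \eqref{eq:source} are $O(\rho)$. They are
therefore continuous in $(\rho,m)$ up to the vacuum, and a.e.\ convergence
suffices to pass to the limit in \eqref{eq:entropy}.

\section{Construction of Local Solutions}
This section is a standard application of vanishing viscosity; compare
\cite{D,LPS,CHY}. We include it because $a$ is not small.

\begin{proposition}\label{prop:local}
Let $a\in L^\infty(\R)$ and assume \eqref{eq:data}. Then \eqref{eq:IP} has
an entropy weak solution on $[0,\tau)$, where
$\tau=\{1+2\theta\|a\|_{L^\infty}(M_0+1)\}^{-1}$.
\end{proposition}
\begin{proof}
{\it Step 1.} Let $a^\varepsilon$ be a mollification of $a$. We solve
\[
u_t+f(u)_x=a^\varepsilon v\,u+\varepsilon u_{xx},
\]
with a mollification of $(\rho_0+\varepsilon,m_0)$ as initial data. The
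sets $\{\max\{w,-z\}\le M\}$ are convex in $(\rho,m)$. So these data
satisfy $\max\{w,-z\}\le M_0+1$ for small $\varepsilon$. A smooth solution
exists as long as $\rho$, $1/\rho$ and $v$ stay bounded. It satisfies
\[
w_t+\Bigl(\lambda_2-2\varepsilon\frac{\rho_x}\rho\Bigr)w_x
-\varepsilon w_{xx}
=a^\varepsilon cv-\varepsilon(1+\theta)\rho^{\theta-2}\rho_x^2
\]
and the reflected equation for $-z$. By the maximum principle,
$M(t)=\sup_x\max\{w,-z\}$ obeys
\[
M(t)\le M_0+1+\theta\|a\|_{L^\infty}\int_0^tM(t')^2dt' .
\]
Hence $M(t)\le2(M_0+1)$ for $t\le\tau$. Moreover,
\[
(\partial_t-\varepsilon\partial_x^2)\log\rho
\ge-\frac{v^2}{4\varepsilon}+a^\varepsilon v-v_x .
\]
Duhamel's formula, with the derivative in the last term moved to the heat
kernel, bounds $\log\rho$ from below for fixed $\varepsilon$. Thus the
solution $u^\varepsilon$ exists on $[0,\tau]$.

{\it Step 2.} Each pair \eqref{eq:pair} satisfies
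\begin{equation}\label{eq:viscous}
\eta_t+q_x=a^\varepsilon v\,\nabla\eta\,u+\varepsilon\eta_{xx}
-\varepsilon\,{}^tu_x\nabla^2\eta\,u_x,
\end{equation}
where
\begin{equation}\label{eq:hessian}
\begin{split}
{}^tu_x\nabla^2\eta\,u_x
={}&\rho\int\psi''(\xi)(v_x+s\rho^{\theta-1}\rho_x)^2d\nu\\
&+(1+\theta)\rho^{\theta-1}\rho_x^2\int s\,\psi'(\xi)\,d\nu .
\end{split}
\end{equation}
Since $\nu$ is even, the last integral is $O(c)$, and it is nonnegative for
convex $\psi$. So \eqref{eq:hessian} is nonnegative for convex $\psi$, and
for any $\psi\in C^2$ its modulus is at most
$C(\rho v_x^2+\rho^{\gamma-2}\rho_x^2)$. Taking $\eta=\eta_*$ in
\eqref{eq:viscous}, we find that
$\varepsilon(\rho v_x^2+\rho^{\gamma-2}\rho_x^2)$ is bounded in
$L^1_{\rm loc}$.

Next we show that $\varepsilon\rho_x\to0$ in $L^2_{\rm loc}$. For fixed
$d\in(0,1)$, the bound just obtained gives this on $\{\rho\ge d\}$.
Multiplying the density equation by $\min\{\rho,d\}\phi^2$, with $\phi$ a
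smooth cutoff, we obtain
\[
\varepsilon\iint_{\rho<d}\rho_x^2\phi^2dxdt
\le C+Cd\iint_{\rho<d}|\rho_x|\phi^2dxdt .
\]
Therefore
$\varepsilon^2\iint_{\rho<d}\rho_x^2\phi^2dxdt\le C(\varepsilon+d^2)$. Let
$\varepsilon\to0$ and then $d\to0$.

Since $|\eta_x|\le C(|\rho_x|+\rho|v_x|)$, it follows that
$\varepsilon\eta_{xx}\to0$ in $H^{-1}_{\rm loc}$. By Lemma \ref{lem:murat}
and Theorem \ref{thm:cc}, a subsequence of $u^\varepsilon$ converges a.e.
Passing to the limit in \eqref{eq:viscous} for convex $\psi$ gives
\eqref{eq:entropy}.
\end{proof}

\begin{lemma}\label{lem:continue}
Let $a\in L^\infty(\R)$ and fix data \eqref{eq:data}. Suppose that there is
a finite nondecreasing function $\bar M$ such that, for each $T<\infty$,
every entropy weak solution on $[0,T)$ satisfies
$\max\{w,-z\}\le\bar M(T)$. Then a global entropy weak solution exists.
\end{lemma}
\begin{proof}
Let $u$ be a solution on $[0,T)$. Almost every $t_1<T$ is a Lebesgue point
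of $t\mapsto u(\cdot,t)\in L^1_{\rm loc}$ at which the bound $\bar M(T)$
holds. For such $t_1$, \eqref{eq:entropy} holds on $(0,t_1)$ with the extra
term $-\int\eta(u(x,t_1))\phi(x,t_1)dx$. So $u|_{t<t_1}$, followed by the
solution of Proposition \ref{prop:local} with data $u(\cdot,t_1)$, is an
entropy weak solution. We may take $t_1$ as close to $T$ as we wish, and
the time gained is bounded from below while $T$ stays bounded. Iteration
gives a global solution.
\end{proof}

\section{$L^\infty$ Estimate of the Solutions}
In this section we assume \eqref{eq:H}, and $u$ is an entropy weak solution
on $[0,T)$ with $T<\infty$. We put
\begin{equation}\label{eq:M}
M=\esssup_{\R\times(0,T)}\max\{w,-z\}<\infty .
\end{equation}
Our goal is the following estimate.

\begin{theorem}\label{thm:bound}
If $M_0=1$, then $M\le C$, where $C$ depends only on $\gamma$ and $b$.
\end{theorem}

From now on $M_0=1$. All constants in this section depend only on $\gamma$
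and $b$; in particular they are independent of $M$ and $T$. We normalize
$\sup A=1$ and set
\[
k(x)=A(x)^{-\theta/(1+\theta)},\qquad
\bar k=\exp\Bigl(2\int_0^\infty b\,dx\Bigr).
\]
Then $1/\bar k\le A\le1$ and $1\le k\le\bar k$.

\subsection{Estimate of the local energy}
There is a constant $C_0$ such that
\begin{equation}\label{eq:outflow}
w\le2\bar k\quad\Longrightarrow\quad q_*\le C_0-\eta_* .
\end{equation}
Indeed, if $v<-1$, then $q_*\le-\eta_*$. If $v\ge-1$, then $w\le2\bar k$
confines $(\rho,v)$ to a bounded set.

\begin{lemma}\label{lem:energy}
Let $R>0$. Suppose that $w\le2\bar k$ a.e.\ in $(-2R,-R)\times(0,\tau)$ and
$z\ge-2\bar k$ a.e.\ in $(R,2R)\times(0,\tau)$. Then
\[
\int_{-R}^RA\eta_*\,dx\le C_1R\qquad\text{for a.e. }t\in(0,\tau),
\]
where $C_1$ is independent of $R$ and $\tau$.
\end{lemma}
\begin{proof}
Define
\[
\chi(x)=\min\{1,(2-|x|/R)_+\},\qquad
\varphi(x)=\frac xR\exp\Bigl|\int_0^x|a|\,dy\Bigr| .
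\]
Then $\varphi'\ge1/R+|a||\varphi|$ a.e., and $|\varphi|\le2\bar k$ on the
support of $\chi$. Put
\[
E=\int\chi A\eta_*\,dx,\qquad V=\int\chi\varphi Am\,dx,\qquad
Z=\int_{R<|x|<2R}A\eta_*\,dx .
\]
By \eqref{eq:laws}, \eqref{eq:outflow} and its reflection,
\[
E'\le\int\chi'Aq_*\,dx\le2C_0-\frac ZR .
\]
We have $p\le\Pi$, and $\Pi$ is comparable to $\eta_*$. The momentum
equation therefore gives
\[
V'=\int\chi A(\varphi'\Pi-a\varphi p)\,dx+\int\chi'\varphi A\Pi\,dx
\ge\frac E{CR}-\frac{CZ}R .
\]
Since $|m|\le\rho v^2/2+\rho/2$, after enlarging $C$ we also have
$|V|\le C(E+R)$. With this $C$, put $Y=E-V/(2C)$. Then
\[
\frac{E-R}2\le Y\le\frac{3E+R}2,\qquad Y'\le2C_0-\frac E{2C^2R}.
\]
Thus $Y'\le C'-Y/(3C^2R)$ for a constant $C'$. Since $Y(0)=O(R)$,
Gronwall's inequality bounds $Y$, and hence $E$, by a constant times $R$.
\end{proof}

\subsection{Estimate of the mass flux}
The point of the next lemma is that the same number $\mu$ occurs in both
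parts.

\begin{lemma}\label{lem:gap}
There are $\rho_*,\mu,\delta>0$ and $s_0\in(1,2]$, depending only on
$\gamma$, such that for every $x$ and every state:
\begin{enumerate}
\item[(i)] if $w\le s_0k$, then $Am\le\mu-\delta/2$;
\item[(ii)] if $w\ge k$, then
$A\rho c+\rho_*\lambda_2/k\ge\mu+\delta w/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_*=\theta/(1+\theta)$, $\rho_*=c_*^{1/\theta}$, $m_*=\rho_*c_*$ and
\[
F(y)=y^{1+1/\theta}+\rho_*(1+y-y/\theta),\qquad y\ge0 .
\]
The convex function $y^{1+1/\theta}$ lies above its tangent at $c_*$, which
is $m_*+(1+1/\theta)\rho_*y-\rho_*$. Hence $F(y)\ge m_*+2\rho_*y$. Also
$F(0)=\rho_*>m_*$. Therefore $\min F=m_*+2\delta$ for some
$\delta\in(0,\rho_*)$. Put $\mu=m_*+\delta$.

Recall that $Ak^{1+1/\theta}=1$ and $\lambda_2=w+c-c/\theta$. For $w\ge k$
we obtain
\[
A\rho c+\frac{\rho_*\lambda_2}k
=F\Bigl(\frac ck\Bigr)+\rho_*\Bigl(\frac wk-1\Bigr)
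\ge m_*+2\delta+\delta\Bigl(\frac wk-1\Bigr),
\]
which is (ii).

The maximum of $y^{1/\theta}(1-y/\theta)$ over $y\ge0$ is $m_*$, attained
at $y=c_*$. So $w\le s_0k$ implies
\[
Am\le Ac^{1/\theta}(s_0k-c/\theta)\le m_*s_0^{1+1/\theta}.
\]
For $s_0$ close to $1$ this is at most $m_*+\delta/2$, which is (i).
\end{proof}

We now fix the remaining constants, in the order
$\varepsilon_0,C_2,C_3,N,L$. Choose $\varepsilon_0>0$ such that
\begin{equation}\label{eq:eps}
\varepsilon_0C_0\le\delta/2,\qquad 8\varepsilon_0C_1\bar k\le\rho_* .
\end{equation}
Define a density and its flux by
\[
\zeta=\frac{\rho_*}{k}+A\rho+\varepsilon_0A\eta_*,\qquad
J=Am+\varepsilon_0Aq_* .
\]
By \eqref{eq:laws},
\begin{equation}\label{eq:zeta}
\zeta_t+J_x\le0,\qquad\zeta\ge\rho_*/\bar k .
\end{equation}
Lemma \ref{lem:gap}(i), \eqref{eq:outflow} and reflection give
\begin{equation}\label{eq:supply}
w\le s_0k\ \Longrightarrow\ J\le\mu,\qquad
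z\ge-s_0k\ \Longrightarrow\ J\ge-\mu .
\end{equation}
There is also a constant $C_2$ such that
\begin{equation}\label{eq:advance}
w\ge k\quad\Longrightarrow\quad\lambda_2\zeta-J-\mu\ge c|v|/C_2 .
\end{equation}
Indeed, by Lemma \ref{lem:gap}(ii) and \eqref{eq:positive},
\[
\lambda_2\zeta-J-\mu
\ge\bigl\{\delta w+\varepsilon_0d_\gamma\rho c(v^2+c^2)\bigr\}/\bar k .
\]
If $c\le1$, then $c|v|\le(1+1/\theta)w$ because $w\ge1$. If $c\ge1$, then
$c|v|\le\rho c(v^2+c^2)$. This proves \eqref{eq:advance}.

Since $\gamma>1$, Young's inequality gives a constant $C_3$ with
\begin{equation}\label{eq:young}
\zeta\le C_3+2\varepsilon_0A\eta_* .
\end{equation}
Choose $N$ so large that
\begin{equation}\label{eq:N}
2C_3+2\varepsilon_0C_1\le N/4,\qquad
\zeta\le N/4\ \text{ whenever }\max\{w,-z\}\le1 .
\end{equation}
Finally, put $\omega(L)=Lb(L)+\int_L^\infty b\,dx$. Since $b$ is
nonincreasing and integrable, $\omega(L)\to0$ as $L\to\infty$. Fix $L\ge1$
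with
\begin{equation}\label{eq:L}
e^{\omega(L)}+C_2N\omega(L)\le s_0,
\end{equation}
and set $R_0=L(1+N\bar k/\rho_*)$.

\subsection{Estimate of the incoming Riemann invariants}

\begin{proposition}\label{prop:mass}
For a.e.\ $t\in(0,T)$ we have
\begin{gather}
\int_{-R}^R\zeta\,dx\le NR\quad\text{for all }R\ge L,\label{eq:massbound}\\
w\le s_0k\ \text{ for a.e. }x<-R_0,\qquad
z\ge-s_0k\ \text{ for a.e. }x>R_0 .\label{eq:incoming}
\end{gather}
\end{proposition}
\begin{proof}
For $0<\tau\le T$ let
\[
\mathcal N(\tau)=\esssup_{0<t<\tau}\ \sup_{R\ge L}\
\frac1R\int_{-R}^R\zeta(x,t)\,dx .
\]
The inner supremum may be taken over rational $R$. By \eqref{eq:zeta},
\[
\int_{-R}^R\zeta(x,t)\,dx
\le\int_{-R}^R\zeta(x,t')\,dx+2\|J\|_{L^\infty}(t-t')
\]
for a.e.\ $t'<t$, and also for $t'=0$. So the nondecreasing function
$\mathcal N$ is continuous, and $\mathcal N(+0)\le N/2$ by \eqref{eq:N}.

We assume that $\mathcal N(\tau)\le N$. We shall show that
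\eqref{eq:incoming} holds on $(0,\tau)$ and that $\mathcal N(\tau)\le N/2$.
By continuity this proves the proposition. In the steps below, $0<t<\tau$.

{\it Step 1. The excess outflow.} Let $J_-$ and $J_+$ be weak-$*$ limits in
$L^\infty(0,\tau)$, along a common subsequence, of
\[
n\int_{-L-1/n}^{-L}J\,dx\qquad\text{and}\qquad n\int_L^{L+1/n}J\,dx .
\]
Test \eqref{eq:zeta} with cutoffs that are linear on these two intervals.
In the limit we obtain, in distributions,
\begin{equation}\label{eq:traces}
\frac d{dt}\int_{-L}^L\zeta\,dx\le J_--J_+,\qquad
\partial_t\int_{\min\{x,-L\}}^{-L}\zeta\,dy\le(J-J_-)\mathbf 1_{x<-L}.
\end{equation}
For the second inequality, tested against $\phi\ge0$, one uses
$\int_{-\infty}^x\phi\,dy$ times the cutoff as the test function.

We measure the outflow in excess of the rate $\mu$ by Skorokhod's
reflection formula:
\[
\kappa_\pm(t)=X_\pm(t)-\min_{[0,t]}X_\pm,\qquad
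X_\pm(t)=\int_0^t(\pm J_\pm-\mu)\,dt' .
\]
The functions $\kappa_\pm$ are nonnegative and Lipschitz, and vanish at
$t=0$. Almost everywhere,
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_\pm'\ge\pm J_\pm-\mu,\ \text{ with equality on }\{\kappa_\pm>0\},\\
\kappa_\pm'=0\ \text{ on }\{\kappa_\pm=0\}.
\end{gathered}
\end{equation}

{\it Step 2. A moving invariant region.} Put
\[
P(x,t)=\kappa_-(t)-\int_{\min\{x,-L\}}^{-L}\zeta(y,t)\,dy .
\]
We claim that
\begin{equation}\label{eq:left}
w\le s_0k\quad\text{a.e. on }\{P<0\}.
\end{equation}
By \eqref{eq:traces}, $P$ is a barrier with
$\dot P=\kappa_-'+(J_--J)\mathbf 1_{x<-L}$. By \eqref{eq:kappa},
\begin{equation}\label{eq:DP}
DP\ge\lambda_2\zeta-J-\mu\qquad\text{for }x<-L .
\end{equation}
Let $k_-=\sup_{x\le-L}k(x)$ and $\beta(y)=b(\max\{L,|y|/N\})$. Then
$\int_{-\infty}^0\beta\,dy=N\omega(L)$. For $n\ge1$ consider the barrier
\[
W=k_-+C_2\int_{-\infty}^P\beta(y)\,dy+M\Phi(nP)\ge1 .
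\]
Where $P\ge0$ we have $W\ge M\ge w$. So a.e.\ on $\{w>W\}$ we have $P<0$,
hence $x<-L$ and $w>k(x)$. At such a point, $\kappa_-\ge0$ and
$\mathcal N(\tau)\le N$ give
\[
|P|\le\int_x^{-L}\zeta\,dy\le N|x| .
\]
Since $b$ is nonincreasing, it follows that $|a(x)|\le b(|x|)\le\beta(P)$.
By \eqref{eq:DP} and \eqref{eq:advance},
\[
DW=\{C_2\beta(P)+nM\Phi'(nP)\}DP\ge|a|c|v|
\qquad\text{a.e. on }\{w>W\}.
\]
Lemma \ref{lem:comparison} yields $w\le W$. Letting $n\to\infty$, we get
$w\le k_-+C_2N\omega(L)$ a.e.\ on $\{P<0\}$. For $x\le-L$ we have
$k_-\le e^{\omega(L)}k(x)$ and $k(x)\ge1$. Thus \eqref{eq:L} gives
\eqref{eq:left}. The reflected statement holds for $z$, with $\kappa_+$ in
place of $\kappa_-$.

{\it Step 3. The excess outflow is bounded.} If $\kappa_-(t)=0$, then
$P(x,t)<0$ for all $x<-L$. By \eqref{eq:left} and \eqref{eq:supply},
$J\le\mu$ a.e.\ on $(-\infty,-L)\times\{\kappa_-=0\}$. Passing to the
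weak-$*$ limit, we obtain $J_-\le\mu$ a.e.\ on $\{\kappa_-=0\}$. In the
same way, $-J_+\le\mu$ a.e.\ on $\{\kappa_+=0\}$. Together with
\eqref{eq:kappa}, this shows that a.e.
\begin{equation}\label{eq:dichotomy}
\kappa_\pm'\mp J_\pm=-\mu\ \text{ on }\{\kappa_\pm>0\},\qquad
\kappa_\pm'\mp J_\pm\le\mu\ \text{ on }\{\kappa_\pm=0\}.
\end{equation}
Let $H=\kappa_-+\kappa_++\int_{-L}^L\zeta\,dx$. By \eqref{eq:traces},
\[
H'\le(\kappa_-'+J_-)+(\kappa_+'-J_+).
\]
Let $(t_1,t_2)$ be a component of the open set
$\{t\in(0,\tau):\kappa_-+\kappa_+>0\}$. At almost every time in it,
\eqref{eq:dichotomy} shows that one bracket equals $-\mu$ and the other is
at most $\mu$. So $H$ agrees a.e.\ on $(t_1,t_2)$ with a nonincreasing
function. Since $\kappa_\pm(t_1)=0$ and $\mathcal N(\tau)\le N$, its limit
at $t_1+0$ is at most $NL$. We conclude that
\[
\kappa_-+\kappa_+\le NL\quad\text{on }(0,\tau).
\]
For $x<-R_0$, the lower bound in \eqref{eq:zeta} now gives
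$P\le NL-(|x|-L)\rho_*/\bar k<0$. Therefore \eqref{eq:left} and its
reflection imply \eqref{eq:incoming} on $(0,\tau)$.

{\it Step 4. Improvement of the assumed bound.} Let $R\ge L$. Since
$s_0k\le2\bar k$, Lemma \ref{lem:energy} applies with the radius
$\max\{R,R_0\}$, which is at most $R(1+N\bar k/\rho_*)$. By
\eqref{eq:young}, \eqref{eq:N} and \eqref{eq:eps},
\[
\frac1R\int_{-R}^R\zeta\,dx
\le2C_3+2\varepsilon_0C_1\Bigl(1+\frac{N\bar k}{\rho_*}\Bigr)
\le\frac N4+\frac N4 .
\]
Hence $\mathcal N(\tau)\le N/2$.
\end{proof}

\subsection{Estimate in the whole nozzle}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\sigma$ be as in Lemma \ref{lem:top}. We may assume that
$M\ge\max\{2,2\mu/\sigma\}$. Define
\[
Q(x,t)=x+\frac1{R_0}\int_{R_0}^{2R_0}\int_{x'}^xA\rho(y,t)\,dy\,dx' .
\]
By \eqref{eq:incoming} and the reflection of Lemma \ref{lem:gap}(i), we
have $Am\ge-\mu$ for $x>R_0$. Conservation of mass then gives
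\[
Q_x=1+A\rho,\qquad
Q_t=-Am+\frac1{R_0}\int_{R_0}^{2R_0}Am\,dx'\ge-Am-\mu .
\]
Thus $Q$ is a barrier with $DQ=\lambda_2+A\rho c-\mu$. On
$\{w\ge(1-\sigma)M\}$, Lemma \ref{lem:top} and Young's inequality give
\begin{equation}\label{eq:DQ}
DQ\ge\frac{\sigma M}2+\frac{c^{1+1/\theta}}{\bar k}
\ge\frac{M^{1/(1+\theta)}c}{C_4}
\end{equation}
for a constant $C_4$.

By \eqref{eq:massbound}, $|Q|\le(N+1)|x|+2NR_0$. Hence
$|a(x)|\le\tilde\beta(Q)$, where
\[
\tilde\beta(y)=b\Bigl(\frac{(|y|-2NR_0)_+}{N+1}\Bigr).
\]
This function is continuous and integrable on $\R$. Put
\[
W=(1-\sigma)M+C_4M^{\theta/(1+\theta)}\int_{-\infty}^Q\tilde\beta(y)\,dy .
\]
Then $W\ge(1-\sigma)M\ge1$. On $\{w>W\}$, \eqref{eq:DQ} gives
$DW\ge\tilde\beta(Q)cM\ge|a|c|v|$. By Lemma \ref{lem:comparison},
\[
w\le(1-\sigma)M+C_4\|\tilde\beta\|_{L^1}M^{\theta/(1+\theta)}
\quad\text{a.e.}
\]
By reflection, $-z$ has the same bound. In view of \eqref{eq:M}, we obtain
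$M\le(C_4\|\tilde\beta\|_{L^1}/\sigma)^{1+\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:bound} and the scaling in Remark \ref{rem:symmetry} give
\eqref{eq:main} on every finite time interval, with the same constant.
Since $|a|\le b(0)$, Lemma \ref{lem:continue} provides a global solution.
\end{proof}

\appendix
\section{$L^\infty$ Estimate for Nozzles without Decay}
We prove Theorem \ref{thm:general}. Let $u$ be an entropy weak solution on
$[0,T)$, $T<\infty$. Define $M$ by \eqref{eq:M} and $\sigma$ by
Lemma \ref{lem:top}. We may assume that $M\ge2M_0$.

Since $a\in L^1+L^\infty$, we can choose $B\ge1$ such that
$b_1=(|a|-B)_+$ satisfies $\|b_1\|_{L^1}\le\sigma^2/(4\theta)$. Put
\[
W_0(x)=(1-\sigma)M+\frac{\theta M}\sigma\int_{-\infty}^xb_1\,dy .
\]
Since $c|v|\le\theta M^2$, Lemma \ref{lem:top} gives
\begin{equation}\label{eq:W0}
M_0\le W_0\le\Bigl(1-\frac{3\sigma}4\Bigr)M,\qquad
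DW_0\ge b_1c|v|\ \text{ on }\{w>W_0\}.
\end{equation}
Below, $C$ depends only on $\gamma$ and on positive lower and upper bounds
for $A$.

\medskip
{\bf Estimate (i).} By scaling, let $M_0=1$. Fix $x_0\in\R$, and put
\[
R=MT,\qquad\chi(x)=e^{-|x-x_0|/R},\qquad E(t)=\int\chi A\eta_*\,dx .
\]
Since $|q_*|\le\gamma M\eta_*$, the energy inequality gives
\begin{equation}\label{eq:weighted}
(\chi A\eta_*)_t+(\chi Aq_*)_x\le\frac{\gamma M}R\chi A\eta_* .
\end{equation}
Hence $E(t)\le e^\gamma E(0)\le E_1:=CR$. Define
\[
Q=\frac1{\gamma+2}\left(1-\frac1{E_1}\int_x^\infty\chi A\eta_*\,dy
+(\gamma+1)\frac tT\right)\in[0,1].
\]
By \eqref{eq:weighted}, $Q$ is a barrier with
\[
(\gamma+2)DQ=\frac1T+\frac{\chi A}{E_1}(\lambda_2\eta_*-q_*).
\]
Let $\Lambda=\max\{1,\theta\}$, so that $|\lambda_2|\le\Lambda M$, and put
\[
G=\Phi\Bigl(\frac{|x-x_0|}R+\frac{\Lambda t}T-\Lambda-2\Bigr).
\]
Then $DG\ge0$. Moreover, $G=0$ for $|x-x_0|\le R$, and $G=1$ for
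$|x-x_0|\ge(\Lambda+2)R$.

Consider $W=W_0+\sigma MQ/4+MG$. On $\{w>W\}$ we have $G<1$, and so
$\chi\ge e^{-\Lambda-2}$. There, Lemma \ref{lem:top} gives
\[
\frac\sigma4DQ\ge\frac{1+Mc^{1+1/\theta}}{CT}
\ge\frac{M^{\theta/(1+\theta)}c}{CT}.
\]
Suppose that $M^{\theta/(1+\theta)}\ge CBT$. Then on $\{w>W\}$
\[
DW\ge b_1c|v|+BcM\ge|a|c|v| .
\]
Lemma \ref{lem:comparison} and \eqref{eq:W0} give $w\le(1-\sigma/2)M$ for
$|x-x_0|\le R$. The point $x_0$ is arbitrary, and the same bound holds for
$-z$. This contradicts \eqref{eq:M}. Hence
$M\le\max\{2,(CBT)^{1+1/\theta}\}$. Since
$1+1/\theta=(\gamma+1)/(\gamma-1)$ and we may restrict $u$ to any shorter
time interval, (i) follows.

\medskip
{\bf Estimate (ii).} Here we do not rescale, and we may assume that
$M\ge1$. Inequality \eqref{eq:weighted} holds for every $R>0$. Letting
$R\to\infty$, we get $\int A\eta_*\,dx\le E_0$ for a.e.\ $t$. Thus
\[
P=E_0-\int_x^\infty A\eta_*\,dy\in[0,E_0]
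\]
is a barrier with $DP=A(\lambda_2\eta_*-q_*)$. By Lemma \ref{lem:top},
$DP\ge M\rho c/C$ on $\{w>W_0\}$. Put
\[
W=W_0+\frac1\sigma\int_{-\infty}^x|a|\,dy+CBP .
\]
Since $1+\rho c\ge c$, on $\{w>W\}$ we have
\[
DW\ge b_1c|v|+\min\{|a|,B\}\,M(1+\rho c)\ge|a|c|v| .
\]
Lemma \ref{lem:comparison}, its reflection and \eqref{eq:W0} give
$3\sigma M/4\le\|a\|_{L^1}/\sigma+CBE_0$. This proves (ii).

\medskip
{\bf Existence.} If $a$ is bounded, apply (i) and
Lemma \ref{lem:continue}. In general, write $a=a_1+a_2$ with $a_1\in L^1$
and $a_2\in L^\infty$. Since $a$ is locally bounded, the functions
$a^n=a_1\mathbf 1_{|x|\le n}+a_2$ are bounded. The number $B$ and the
bounds for the corresponding cross sections can be chosen independently of
$n$. So there are global solutions $u^n$ for $a^n$ that satisfy (i)
uniformly in $n$.

For convex $\psi$, the distributions
\[
\eta(u^n)_t+q(u^n)_x-a^nv^n\nabla\eta(u^n)u^n
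\]
are nonpositive and bounded in $W^{-1,\infty}_{\rm loc}$. They therefore
form a locally bounded sequence of measures. Every $\psi\in C^2(\R)$ is a
difference of two convex $C^2$ functions, so Lemma \ref{lem:murat} and
Theorem \ref{thm:cc} apply on each finite time interval. A diagonal
subsequence of $u^n$ converges a.e.\ to a global entropy weak solution of
\eqref{eq:IP}. This completes the proof of Theorem \ref{thm:general}.
\qed

\begin{thebibliography}{99}

\bibitem{CHY} W. Cao, F. Huang and D. Yuan, Global entropy solutions to the
gas flow in general nozzle, SIAM J. Math. Anal. 51 (2019);
arXiv:1903.04010.

\bibitem{C} G.-Q. Chen, Convergence of the Lax--Friedrichs scheme for
isentropic gas dynamics (III), Acta Math. Sci. 6 (1986), 75--120.

\bibitem{CS} G.-Q. Chen and M. R. I. Schrecker, Vanishing viscosity
approach to the compressible Euler equations for transonic nozzle and
spherically symmetric flows, Arch. Ration. Mech. Anal. 229 (2018),
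1239--1279.

\bibitem{DCL} X. Ding, G.-Q. Chen and P. Luo, Convergence of the
Lax--Friedrichs scheme for isentropic gas dynamics (I), (II), Acta Math.
Sci. 5 (1985), 415--432, 433--472.

\bibitem{D} R. J. DiPerna, Convergence of the viscosity method for
isentropic gas dynamics, Comm. Math. Phys. 91 (1983), 1--30.

\bibitem{LW} P. G. LeFloch and M. Westdickenberg, Finite energy solutions
to the isentropic Euler equations with geometric effects, J. Math. Pures
Appl. 88 (2007), 389--429.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and
stability of entropy solutions for the hyperbolic systems of isentropic gas
dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49
(1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation
of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163
(1994), 415--431.

\bibitem{Liu} T.-P. Liu, Quasilinear hyperbolic systems, Comm. Math. Phys.
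68 (1979), 141--172.

\bibitem{Lu} Y.-G. Lu, Global existence of solutions to resonant system of
isentropic gas dynamics, Nonlinear Anal. Real World Appl. 12 (2011),
2802--2810.

\bibitem{LCJKY} Y.-G. Lu, J. Chen, W. Jiang, C. Klingenberg and G. You, The
global existence of $L^\infty$ solutions to isentropic Euler equations in
general nozzle, Math. Nachr., doi:10.1002/mana.202200400.

\bibitem{M} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans
$W^{-1,q}$ est compacte pour tout $q<2$, J. Math. Pures Appl. 60 (1981),
309--322.

\bibitem{QWX} P. Qu, J. Wang and Z. Xin, Global entropy solutions to
isentropic gas flows in general nozzles, poster, Conference on Control,
Inversion and Numerics for PDEs, Fudan University, October 2024.

\bibitem{T1} N. Tsuge, Global $L^\infty$ solutions of the compressible
Euler equations with spherical symmetry, J. Math. Kyoto Univ. 46 (2006),
457--524.

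\bibitem{T2} N. Tsuge, Global entropy solutions to the compressible Euler
equations in the isentropic nozzle flow for large data: Application of the
generalized invariant regions and the modified Godunov scheme, Nonlinear
Anal. Real World Appl. 37 (2017); arXiv:1702.03333.

\bibitem{T3} N. Tsuge, Existence of a time periodic solution for the
compressible Euler equation with a time periodic outer force in a bounded
interval, arXiv:2103.11450.

\bibitem{T4} N. Tsuge, Decay of solutions of isentropic gas dynamics for
large data, arXiv:2301.01022.

\end{thebibliography}
\end{document}
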